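# Chebyshev tails and the density of real chromatic roots of planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Thomassen's conjecture that the real chromatic roots of planar graphs are dense in $[32/27,4]$. We also prove the conjecture of Perrett and Thomassen that $\tau+2$, where $\tau$ is the golden ratio, is the only number less than $4$ at which every planar chromatic polynomial is positive. Both follow from stronger results on 4-connected plane triangulations. Their real chromatic roots are dense in $[2.675,4]$, and their chromatic polynomials realise every sign pattern on every finite subset of $(3,4)\setminus\{\tau+2\}$. The proofs use no computer calculation.

## 1. Introduction

All graphs are simple. Let $P(G,q)$ be the chromatic polynomial of $G$. Its zeros are the *chromatic roots* of $G$. Put
$$\tau=\frac{1+\sqrt5}{2},\qquad \Omega=(3,4)\setminus\{\tau+2\}.$$

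### Previous results

The only real chromatic roots in $(-\infty,32/27]$ are $0$ and $1$ (Jackson [4]). Birkhoff and Lewis [3] proved that planar graphs have no chromatic roots in $[5,\infty)$, and conjectured the same for $[4,\infty)$. Thomassen [12] proved that planar chromatic roots are dense in $[32/27,3]$, and made the following conjecture (see also [5, §2.4]).

**Conjecture A (Thomassen, 1997).** The real chromatic roots of planar graphs are dense in $[32/27,4]$.

Royle [10] found plane triangulations with real chromatic roots tending to $4$. Perrett and Thomassen [9] proved Conjecture A outside a small interval around $\tau+2\approx3.618$. The obstacle is Tutte's theorem [13] that $P(G,\tau+2)>0$ for every planar graph $G$. It implies that any finite collection of planar chromatic polynomials is positive on a whole neighbourhood of $\tau+2$.

**Conjecture B (Perrett–Thomassen, 2018).** The number $\tau+2$ is the only $q<4$ such that $P(G,q)>0$ for every planar graph $G$.

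Triangulations are more constrained. They have no non-integer real chromatic roots below $2.546\ldots$ [3, 14], and the density theorem of [9] does not apply to them. The strongest accumulation result I know of is due to Mactabi [7]. It settles Beraha's conjecture by showing that real chromatic roots of plane triangulations accumulate at each non-integer Beraha number $B_\ell=4\cos^2(\pi/\ell)$.

### New results

**Theorem 1.** Let $q_1,\dots,q_m$ be distinct points of $\Omega$, and let $\varepsilon_1,\dots,\varepsilon_m\in\{1,-1\}$. There is a 4-connected plane triangulation $G$ with $\varepsilon_iP(G,q_i)>0$ for all $i$.

Say that a sequence of graphs $(G_n)_{n\ge1}$ with $|V(G_n)|=O(n)$ *fills* an open interval $J$ if the following holds. For every nonempty open subinterval $J'\subseteq J$ there is $c>0$ such that, for all large $n$, the graph $G_n$ has at least $cn$ distinct chromatic roots in $J'$.

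**Theorem 2.** The real chromatic roots of 4-connected plane triangulations are dense in $[2.675,4]$. More precisely:

(a) One explicit sequence of such triangulations, with $3n+4$ vertices, fills $(2.675,3)$.

(b) Every point of $\Omega$ lies in an open interval that is filled by a sequence of such triangulations.

**Corollary 3.** Conjectures A and B are true. The closure of the set of real chromatic roots of planar graphs meets $(-\infty,4]$ in exactly $\{0,1\}\cup[32/27,4]$.

*Proof.* Conjecture A follows from Theorem 2 and Thomassen's theorem on $[32/27,3]$. Jackson's theorem then gives the description of the closure. For Conjecture B, Theorem 1 gives a negative value at each $q\in\Omega$. For $q\le3$, one of $K_1,\dots,K_4$ has a nonpositive value. ∎

Theorem 2 contains Royle's theorem. It also contains Mactabi's theorem for every $\ell\ge7$, and replaces this countable set of accumulation points by an interval. By duality, the real flow roots of cubic planar graphs are dense in $[2.675,4]$.

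### Method and credit

The mechanism that produces roots comes from the work of Morris and Martin [8, §§3.2, 4.1, 4.2] on Gram determinants of Kadar–Yu algebras. They split a Gram matrix into a fixed *head* and a growing *tail*. The tail imposes a Chebyshev recurrence, and the head supplies only its initial conditions. At the points $2\cos(j\pi/k)$, a late term of the recurrence equals $(-1)^j$ times an early term. The resulting sign changes force many real roots.

We apply this idea to triangulations with a periodic tail. A tail has a $3\times3$ transfer matrix, and a Chebyshev recurrence appears when its dominant eigenvalues are non-real. Dominant eigenvalues of equal modulus are a familiar source of limits of complex chromatic roots [2, 11]. Our main task is to construct suitable tails at every required real parameter.

We use the calculus of triangulated quadrilaterals in the form given by Mactabi [7, §2]; see also [3, 10]. Mactabi also obtains half of a one-parameter group as a limit of these quadrilaterals [7, Lemma 2.2b]. Our Lemma 7 extends this to the whole group, with control at several values of $q$ at once. The central new step is Proposition 9: normalised transfer matrices of tails are dense in $\mathrm{SL}_3(\mathbb R)$, simultaneously at any finite set of points of $\Omega$. Lie-theoretic density arguments for weighted Potts operators appear in [1, 6]. The proofs of Theorems 1 and 2 do not rely on results from these papers.

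## 2. Patches and tails

We work with triangulated discs bounded by a labelled 4-cycle $abcd$.

* $H$ is the cycle $abcd$ together with the chord $bd$.
* The *product* $UV$ is obtained by identifying the path $adc$ of $U$ with the path $abc$ of $V$. Its boundary is $a\,b_U\,c\,d_V$. This product is associative.
* The *reflection* $V^*$ is obtained by exchanging the labels $a\leftrightarrow b$ and $c\leftrightarrow d$.

The class of *patches* is the smallest class that contains $H$ and contains $UV$ and $(UV)^*$ whenever it contains $U$ and $V$.

Every patch is simple, has $a$ and $c$ nonadjacent, and has no non-facial triangle. Indeed, suppose that $U$ and $V$ have these properties. They meet in an induced path, so $UV$ is simple and each of its triangles lies in $U$ or in $V$. Neither $ac$ nor $bd$ is an edge of $UV$. This completes the induction. It also shows that $H$ is the only patch in which $b$ and $d$ are adjacent.

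For a patch $V$, let $\widehat V$ be the plane triangulation obtained by adding the edge $ac$ in the outer face.

**Lemma 4.** If $U,V$ are patches and $U\ne H$, then $\widehat{(UV)^*}$ is 4-connected.

*Proof.* This graph is $UV$ with the edge $b_Ud_V$ added. A common neighbour of $b_U$ and $d_V$ lies on the gluing path $a\,d_U\,c$. It cannot be $d_U$, since $U\neq H$. So the only new triangles are the two new faces. The graph is therefore a triangulation with at least six vertices and no separating triangle, and hence is 4-connected. ∎

Fix an integer $q\ge4$. The number of extensions to $V$ of a proper $q$-colouring of the cycle $abcd$ depends only on which opposite vertices have equal colours. Denote it by

| | $b,d$ equal | $b,d$ different |
|---|---|---|
| $a,c$ equal | $f_1$ | $f_2$ |
| $a,c$ different | $f_3$ | $f_4$ |

Define the column vector $x(V)=(x_0,x_1,x_2)$ by
$$x_0=f_1+(q-2)f_2,\qquad x_1=f_3+(q-3)f_4,\qquad x_2=f_1-f_2,$$
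and put $\Delta(V)=\operatorname{diag}(x_0,x_1,x_2)$. Coordinates in $\mathbb R^3$ are always indexed by $0,1,2$. Let $D=q^2-3q+1$ and
$$F=\frac1{(q-1)(q-2)}\begin{pmatrix}q-2&(q-1)(q-2)&(q-2)D\\ q-2&(q-1)(q-3)&-D\\ q-2&-(q-1)&1\end{pmatrix}.$$

**Lemma 5.** We have $F^2=I$ and $\det F=-1$. For all patches $U,V$,
$$x(H)=h:=(q-2,\;q-3,\;-1),$$
$$x(UV)=\Delta(U)x(V),\qquad x((UV)^*)=Fx(UV),$$
$$P(\widehat V,q)=q(q-1)(q-2)\,x_1(V).$$

*Proof.* We prove the formulas for $x$ by induction, together with the relation
$$f_1-f_2=f_3-f_4.\tag{1}$$
For $H$ we have $(f_1,f_2,f_3,f_4)=(0,1,0,1)$, which gives (1) and $x(H)=h$.

Fix the colours of $a$ and $c$. Arrange the extension numbers in a matrix indexed by the admissible colours of $b$ and $d$.

* If $a,c$ have equal colours, this matrix has order $q-1$. It acts by $x_0$ on constant vectors and by $f_1-f_2$ on vectors with sum zero.
* Otherwise it has order $q-2$. It acts by $x_1$ on constant vectors and by $f_3-f_4$ on vectors with sum zero.

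The product of patches multiplies these matrices. So it preserves (1) and multiplies $x$ coordinatewise.

Under (1), the numbers $f_i$ are recovered from $x$ by
$$f_2=\frac{x_0-x_2}{q-1},\qquad f_4=\frac{x_1-x_2}{q-2},\qquad f_1=f_2+x_2,\qquad f_3=f_4+x_2.$$
Reflection exchanges $f_2$ and $f_3$. It therefore preserves (1) and replaces $x$ by
$$\bigl(f_1+(q-2)f_3,\;\; f_2+(q-3)f_4,\;\; f_1-f_3\bigr)=Fx.\tag{2}$$
On the three-dimensional space defined by (1), this exchange is an involution whose fixed space is a plane. Hence $F^2=I$ and $\det F=-1$.

Finally, $\widehat V$ has $q(q-1)(q-2)$ colourings of the triangle $abc$, and each has $x_1$ extensions. ∎

By Lemma 5, the entries of $x(V)$ are rational functions of $q$ with no poles in $(2,\infty)$. The identities of the lemma therefore hold for all real $q>2$.

A *tail* is a nonempty finite sequence $T=(U_1,\dots,U_k)$ of patches different from $H$. It acts on patches by
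$$T(V)=L_{U_1}\circ\dots\circ L_{U_k}(V),\qquad\text{where } L_U(V)=(UV)^*.$$
Its *transfer matrix* is
$$M_T(q)=F\Delta(U_1)\,F\Delta(U_2)\cdots F\Delta(U_k).$$
Concatenating tails multiplies their transfer matrices. Taking $H$ as the head, put
$$G_n(T)=\widehat{T^n(H)}.$$
This triangulation has $4+n\sum_i(|V(U_i)|-3)$ vertices. It is 4-connected for $n\ge1$ by Lemma 4. By Lemma 5,
$$p_n(q):=\frac{P(G_n(T),q)}{q(q-1)(q-2)}=\bigl(M_T(q)^n\,h\bigr)_1\qquad(n\ge0).\tag{3}$$

## 3. Chebyshev tails

The next lemma adapts the sign-alternation argument of [8, §4].

**Lemma 6.** Let $T$ be a tail and $J\subseteq(2,\infty)$ an open interval. Suppose that for each $q\in J$ the eigenvalues of $M_T(q)$ are $\rho e^{i\theta}$, $\rho e^{-i\theta}$ and $r$, with
$$0<\theta<\pi,\qquad |r|<\rho.\tag{4}$$
Suppose also that

(i) $\theta$ is not constant on $J$, and

(ii) $p_1-rp_0$ is not identically zero on $J$.

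Then $(G_n(T))$ fills $J$.

*Proof.* The eigenvalues are simple, so $\rho$, $\theta$, $r$ and the spectral projections are real-analytic on $J$. Write $h=u+v$, where $v$ lies in the $r$-eigenspace and $u$ lies in the complementary real invariant plane. By (3),
$$\rho^{-n}p_n=C_n+(r/\rho)^nv_1,\qquad\text{where } C_n=\rho^{-n}(M_T^nu)_1 .\tag{5}$$
The Cayley–Hamilton theorem on the invariant plane gives the Chebyshev recurrence
$$C_{n+1}=2\cos\theta\;C_n-C_{n-1}.$$
Its solution is
$$C_{N+k}=\frac{\sin k\theta}{\sin\theta}\,C_{N+1}-\frac{\sin(k-1)\theta}{\sin\theta}\,C_N .$$
In particular,
$$C_{N+k}(q)=(-1)^jC_N(q)\qquad\text{whenever }\theta(q)=j\pi/k,\quad j\in\mathbb Z.\tag{6}$$

We have $p_1-rp_0=\rho C_1-rC_0$. So by (ii) there is $N\in\{0,1\}$ with $C_N\not\equiv0$. By (i), $\theta'\not\equiv0$. Both functions are analytic. Hence any nonempty open subinterval of $J$ contains a compact interval $K$ of positive length on which neither vanishes.

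For all large $n$ we have $|r/\rho|^n|v_1|<|C_N|$ throughout $K$. Put $k=n-N$, and let $\delta>0$ be the length of $\theta(K)$. There are at least $k\delta/\pi-1$ points of $K$ at which $\theta$ is a multiple of $\pi/k$. Since $\theta$ is strictly monotone on $K$, consecutive points correspond to consecutive multiples. By (5) and (6), $p_n$ alternates in sign at these points. Thus $p_n$ has at least $k\delta/\pi-2$ distinct roots in $K$. ∎

## 4. An explicit tail: proof of Theorem 2(a)

Let $X=(H^3)^*$, which has six vertices, and let $T=(X)$. Then $G_n(T)$ has $3n+4$ vertices. We check the hypotheses of Lemma 6 on $J=(2.675,3)$.

**The characteristic polynomial.** Put $s=q-3$. From $x(H^3)=((s+1)^3,s^3,-1)$, the extension numbers of $H^3$ are
$$(f_1,f_2,f_3,f_4)=(s^2+s,\;\; s^2+s+1,\;\; s^2-s,\;\; s^2-s+1).$$
By (2),
$$x(X)=(y_0,y_1,y_2)=\bigl(s^2(s+1),\;\; s^3+2s+1,\;\; 2s\bigr).$$
The diagonal entries of $F$ are
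$$F_{00}=\frac1{s+2},\qquad F_{11}=\frac s{s+1},\qquad F_{22}=\frac1{(s+1)(s+2)}.$$
Since $F^{-1}=F$ and $\det F=-1$, the principal minor of $F$ complementary to $F_{ii}$ equals $-F_{ii}$. The elementary symmetric functions of the eigenvalues of $M_T=F\Delta(X)$ are therefore
$$\begin{aligned}
e_1&=F_{00}y_0+F_{11}y_1+F_{22}y_2=s^3+2s,\\
e_2&=-F_{00}y_1y_2-F_{11}y_0y_2-F_{22}y_0y_1=-(s+2s^2+3s^4),\\
e_3&=-y_0y_1y_2=-2s^3(s+1)(s^3+2s+1).
\end{aligned}$$
Write $s=-t$, so that $0<t<0.325$. The characteristic polynomial is
$$\chi(\lambda)=\lambda^3+\alpha\lambda^2+\beta\lambda-\gamma,$$
where
$$\alpha=t(2+t^2),\qquad \beta=t(1-2t-3t^3),\qquad \gamma=2t^3(1-t)(1-2t-t^3).$$

**Condition (4).** Consider
$$\frac{\beta}{\alpha^2}=\frac{1-2t-3t^3}{t(2+t^2)^2},\qquad \frac{\gamma}{\alpha^3}=\frac{2(1-t)(1-2t-t^3)}{(2+t^2)^3}.$$
On $(0,0.325]$ the numerators are positive and decreasing, and the denominators are positive and increasing. Evaluating at $t=0.325$ gives, throughout this range,
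$$\frac\beta{\alpha^2}>\frac{0.247}{1.441}>\frac{17}{100},\qquad \frac\gamma{\alpha^3}>\frac{0.426}{9.34}>\frac{289}{6750}.$$
For $\mu\ge0$ it follows that
$$-\frac{\chi(-\alpha\mu)}{\alpha^3}>\mu^3-\mu^2+\frac{17}{100}\mu+\frac{289}{6750}=\Bigl(\mu-\frac{17}{30}\Bigr)^2\Bigl(\mu+\frac2{15}\Bigr)\ge0 .$$
So $\chi<0$ on $(-\infty,0]$. Also $\chi'>0$ on $[0,\infty)$. Hence $\chi$ has exactly one real root $r$, which is simple and positive. The factorisation
$$\chi(\lambda)=(\lambda-r)\bigl(\lambda^2+(\alpha+r)\lambda+r^2+\alpha r+\beta\bigr)$$
shows that the two non-real roots $\rho e^{\pm i\theta}$ satisfy
$$\rho^2=r^2+\alpha r+\beta>r^2,\qquad 2\cos\theta=-\frac{\alpha+r}{\rho}.$$
This proves (4).

**Conditions (i) and (ii).** Let $t\to0^+$. Then $\alpha\sim2t$, $\rho^2>\beta\sim t$, and $0<r<\gamma/\beta=O(t^2)$. So $\cos\theta$ is negative and tends to $0$. This proves (i).

By (3), $p_0=s$ and $p_1=s(s^3+3s+1)$. (The graphs $G_0(T)$ and $G_1(T)$ are $K_4$ and the pentagonal bipyramid.) Thus $p_1/p_0\to1$ while $r\to0$, which proves (ii).

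Lemma 6 now gives Theorem 2(a). ∎

## 5. Transfer matrices are dense

For $q\in(3,4)$, put
$$w=\bigl((q-1)(q-3),\;-(q-2),\;0\bigr),\qquad A(q)=\operatorname{diag}(w),\qquad B(q)=FA(q)F .$$

**Lemma 7.** Let $q_0\in(3,4)$ and $t\in\mathbb R$. There is a sequence of patches $U_n\ne H$ with the following properties.

1. For each fixed $q\in(3,4)$, all entries of $x(U_n)$ are positive for large $n$.
2. After multiplication by suitable positive scalars, $\Delta(U_n)$ converges to $e^{tA(q_0)}$ at $q=q_0$, and to $I$ at each fixed $q\in(q_0,4)$.

*Proof.* Write $\mathbf 1=(1,1,1)$. Column $0$ of $F$ is $\mathbf 1/(q-1)$. The identities
$$(q-2)D=1+(q-1)^2(q-3),\qquad -D=1-(q-1)(q-2)$$
show that column $2$ of $F$ is
$$\frac{\mathbf 1}{(q-1)(q-2)}+\frac{w}{q-2}.$$
Apply $F$ to $x(H^n)=((q-2)^n,(q-3)^n,(-1)^n)$. For fixed $q\in(3,4)$ and $n\ge2$ this gives
$$(q-2)\,x\bigl((H^n)^*\bigr)=\kappa_n(q)\,\mathbf 1+(-1)^nw+O\bigl((q-3)^n\bigr),\tag{7}$$
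where
$$\kappa_n(q)=\frac{(q-2)^{n+1}+(-1)^n}{q-1}.$$
As $n\to\infty$, we have $\kappa_n(q)\to\infty$ and the error term in (7) tends to zero.

Let $n\geq2$ run through the even integers if $t\ge0$, and through the odd integers if $t<0$. Put
$$N_n=\lfloor |t|\,\kappa_n(q_0)\rfloor+1,\qquad U_n=\bigl((H^n)^*\bigr)^{N_n}.$$
By Lemma 5 and (7),
$$x_i(U_n)=\Bigl(\frac{\kappa_n(q)}{q-2}\Bigr)^{N_n}\Bigl(1+\frac{(-1)^nw_i+o(1)}{\kappa_n(q)}\Bigr)^{N_n}.$$
The first factor is positive and independent of $i$. The second is positive for large $n$.

The ratio $(-1)^nN_n/\kappa_n(q)$ tends to $t$ if $q=q_0$, and to $0$ if $q>q_0$. So the second factor tends to $e^{tw_i}$ in the first case and to $1$ in the second. Reindexing the sequence completes the proof. ∎

Let $A^\circ$ and $B^\circ$ be the traceless parts of $A$ and $B$. Thus $A^\circ=A-\frac13(\operatorname{tr}A)I$ and $B^\circ=FA^\circ F$.

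**Lemma 8.** For $q\in\Omega$, the finite products of matrices $e^{tB^\circ}e^{t'A^\circ}$, with $t,t'\in\mathbb R$, are dense in $\mathrm{SL}_3(\mathbb R)$.

*Proof.* These products form a group. By the closed subgroup theorem, its closure is a Lie subgroup of $\mathrm{SL}_3(\mathbb R)$. The Lie algebra $\mathfrak g$ of this subgroup contains $A^\circ$ and $B^\circ$. Since $\mathrm{SL}_3(\mathbb R)$ is connected, it suffices to prove that $\mathfrak g=\mathfrak{sl}_3(\mathbb R)$.

From $B_{ij}=w_0F_{i0}F_{0j}+w_1F_{i1}F_{1j}$ we obtain
$$B_{02}=\frac{(q-2)D}{q-1},\qquad B_{20}=\frac{q-2}{q-1},$$
$$B_{12}=\frac{(q-3)D}{q-2},\qquad B_{21}=\frac{(q-1)(q-3)}{q-2}.$$
All four are nonzero for $q>3$.

The operator $\operatorname{ad}A^\circ$ annihilates diagonal matrices and multiplies the matrix unit $E_{ij}$ by $w_i-w_j$. The three numbers
$$w_0-w_2=(q-1)(q-3),\qquad w_2-w_1=q-2,\qquad w_0-w_1$$
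are positive, and the third is the sum of the first two. The first two differ by
$$q^2-5q+5,$$
whose only root in $(3,4)$ is $\tau+2$. So for $q\in\Omega$, the six numbers $w_i-w_j$ with $i\ne j$ are distinct and nonzero.

By Lagrange interpolation, for each $i\ne j$ some polynomial in $\operatorname{ad}A^\circ$ sends $B^\circ$ to $B_{ij}E_{ij}$. Hence $\mathfrak g$ contains $E_{02},E_{20},E_{12},E_{21}$. It then contains $E_{01}=[E_{02},E_{21}]$, $E_{10}=[E_{12},E_{20}]$, and every $E_{ii}-E_{jj}=[E_{ij},E_{ji}]$. These matrices span $\mathfrak{sl}_3(\mathbb R)$. ∎

For a real $3\times3$ matrix $M$ with $\det M>0$, write $\overline M=(\det M)^{-1/3}M$. This is a positive multiple of $M$ that lies in $\mathrm{SL}_3(\mathbb R)$.

**Proposition 9.** Let $q_1,\dots,q_m$ be distinct points of $\Omega$. Call a tail $T$ *positive* if $\det M_T(q_i)>0$ for all $i$. Then
$$\Sigma=\Bigl\{\bigl(\overline{M_T(q_1)},\dots,\overline{M_T(q_m)}\bigr):T\text{ positive}\Bigr\}$$
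is dense in $\mathrm{SL}_3(\mathbb R)^m$.

*Proof.* Assume $q_1<\dots<q_m$, and write $S=\mathrm{SL}_3(\mathbb R)$. The set $\Sigma$ is a semigroup. Let $\Sigma_j$ be the closure of its projection onto the coordinates $j,\dots,m$. This is a closed subsemigroup of $S^{m-j+1}$.

Fix $j$ and $t,t'\in\mathbb R$. Apply Lemma 7 with $q_0=q_j$ to $t$ and to $t'$, obtaining sequences $U_n$ and $U_n'$. The tail $(U_n,U_n')$ has transfer matrix
$$F\Delta(U_n)\,F\Delta(U_n').$$
This tail is positive for large $n$, by part 1 of Lemma 7. By part 2, its normalised transfer matrix converges at $q_j$ to
$$Fe^{tA^\circ}Fe^{t'A^\circ}=e^{tB^\circ}e^{t'A^\circ}.$$
At each $q_i$ with $i>j$, it converges to $F^2=I$. Lemma 8 therefore gives
$$S\times\{I\}^{m-j}\subseteq\Sigma_j.\tag{8}$$

In particular $\Sigma_m=S$. Suppose that $j<m$ and $\Sigma_{j+1}=S^{m-j}$. Multiplying (8) by the projection of any $\sigma\in\Sigma$ shows that
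$$S\times\{(\sigma_{j+1},\dots,\sigma_m)\}\subseteq\Sigma_j .$$
The tuples $(\sigma_{j+1},\dots,\sigma_m)$ are dense in $S^{m-j}$, and $\Sigma_j$ is closed. Hence $\Sigma_j=S^{m-j+1}$. Downward induction gives $\Sigma_1=S^m$. ∎

## 6. Proofs of Theorem 1 and Theorem 2(b)

**Proof of Theorem 1.** The vector $h(q_i)$ is nonzero, so there is $g_i\in\mathrm{SL}_3(\mathbb R)$ with $\varepsilon_i\,(g_ih(q_i))_1>0$. These inequalities are open conditions on $(g_1,\dots,g_m)$. By Proposition 9, some positive tail $T$ satisfies
$$\varepsilon_i\,\bigl(M_T(q_i)h(q_i)\bigr)_1>0\qquad(1\le i\le m).$$
By (3), the 4-connected triangulation $G_1(T)$ has the required signs. ∎

**Proof of Theorem 2(b).** Let $q_0\in\Omega$, and choose another point $q_1\in\Omega$. The matrix
$$g=\begin{pmatrix}0&-2&0\\2&0&0\\0&0&1/4\end{pmatrix}\in\mathrm{SL}_3(\mathbb R)$$
has the simple eigenvalues $2i$, $-2i$ and $1/4$. It also satisfies
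$$\bigl((g-\tfrac14I)\,h(q_0)\bigr)_1=2(q_0-2)-\tfrac14(q_0-3)>0 .$$

By Proposition 9, choose a tail $T$ with $\overline{M_T(q_0)}$ close to $g$ and $\overline{M_T(q_1)}$ close to $I$. If the approximations are close enough, continuity of eigenvalues gives the following.

1. Condition (4) holds at $q_0$, and $\zeta=e^{2i\theta(q_0)}$ has negative real part.
2. The number $p_1-rp_0=((M_T-rI)h)_1$ is positive at $q_0$.
3. The eigenvalues of $M_T(q_1)$ are nonzero, and the ratio of any two of them has positive real part.

Condition (4) persists on an open interval $J\ni q_0$. Property 2 gives hypothesis (ii) of Lemma 6.

To prove hypothesis (i), consider
$$R(q)=\det\bigl(M_T(q)\otimes I-\zeta\,I\otimes M_T(q)\bigr)=\prod_{i,j}(\lambda_i-\zeta\lambda_j),$$
where $\lambda_0,\lambda_1,\lambda_2$ are the eigenvalues of $M_T(q)$. This is a rational function of $q$ with no poles in $(2,\infty)$. If $\theta$ were constant on $J$, then $R$ would vanish on $J$, and hence at $q_1$. So $\zeta$ would be a ratio of two eigenvalues of $M_T(q_1)$, contradicting properties 1 and 3.

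By Lemma 6, $(G_n(T))$ fills $J$. ∎

The set $(2.675,3)\cup\Omega$ is dense in $[2.675,4]$. Parts (a) and (b) therefore give the density statement of Theorem 2.

## 7. Remarks

**The exceptional values.** Tutte's theorem shows that $\tau+2$ must be excluded from Theorem 1. In our proof it appears as the unique $q\in(3,4)$ at which the eigenvalues of $A(q)$ form an arithmetic progression. The endpoint $4$ appears as the value at which the error term in (7) stops decaying.

**Tree-width.** All our triangulations have tree-width at most $4$. Indeed, by induction each patch has a tree-decomposition of width at most $4$ with a bag containing its boundary. For a product $UV$, join the two boundary bags to the new bag $\{a,b_U,d_U,c,d_V\}$. This width is the least possible, since graphs of tree-width at most $3$ have positive chromatic polynomial on $(3,\infty)$ [12, 15].

**What remains open.** We do not determine the accumulation points of chromatic roots of triangulations between $2.546\ldots$ and $2.675$. For planar graphs in general, Corollary 3 determines the closure of the set of real chromatic roots except in $(4,5)$, which is the subject of the Birkhoff–Lewis conjecture.
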